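\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\gf}{\mathrm{GF}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\begin{document}

\title{The dimensions and minimum distances of two families of negacyclic BCH codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $q$ be a power of an odd prime $p$. Wang, Sun and Ding found the dimensions of the negacyclic BCH codes of length $\frac{q^m-1}{2}$ and $\frac{q^m+1}{2}$ over $\gf(q)$ for small and for very large designed distances $\delta$, and asked for the minimum distances. We determine the dimensions for every $\delta$. We then prove that, if $p\nmid 2\delta-1$ and $q^m$ exceeds an explicit function of $\delta$, the minimum distance is $\delta$ for the first length and, provided $2\delta-1>p$, is $2\delta-1$ for the second. No divisibility condition on $m$ is needed. For the first length, the minimum distance is asymptotic to $\delta$ whenever $q$ is fixed, $\delta\to\infty$ and $\delta=o(q^m)$. For the second length and small dimensions, the BCH bound turns out to be too small by a constant fraction of the length, and we find the true distance exactly or asymptotically according to $q^m \bmod 4$.
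\end{abstract}

\begin{IEEEkeywords}
Negacyclic BCH code, coset leader, dimension, minimum distance.
\end{IEEEkeywords}

\section{Introduction}

Let $q$ be a power of an odd prime $p$ and let $n$ be prime to $p$. A \emph{negacyclic code} of length $n$ over $\gf(q)$ is an ideal of $\gf(q)[X]/(X^n+1)$. Fix a primitive $2n$-th root of unity $\beta$. For $2\le\delta\le n$, the \emph{negacyclic BCH code} $\C_{(q,n,\delta,0)}$ with \emph{designed distance} $\delta$ consists of all $c(X)$ such that
$$c(\beta)=c(\beta^3)=\cdots=c(\beta^{2\delta-3})=0.$$
This paper concerns the lengths $n=\frac{q^m-1}{2}$ and $n=\frac{q^m+1}{2}$, where $m\ge2$.

Building on Pang, Zhu and Sun \cite{Pang}, Wang, Sun and Ding \cite{WSD} determined the dimensions of these codes for $\delta$ up to about $q^{m/2}$, and for the $\delta$ given by the three largest odd coset leaders modulo $2n$. They found the minimum distance of some codes with at most two zeros or with one nonzero, gave the BCH bound for the others, and posed the problem of finding the true values. For $n=\frac{q^m-1}2$, Lian and Zhu \cite{LZ} later obtained the dimension for several special forms of $\delta$ and for up to ten of the largest odd coset leaders.

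More is known about cyclic BCH codes. Berlekamp \cite{Ber67} computed the dimension of every primitive narrow-sense BCH code. For length $q^m+1$, the results we know of, such as \cite{ZSWH}, cover restricted ranges of $\delta$. By a theorem of Farr \cite[p.~259]{MS}, a binary primitive narrow-sense BCH code with fixed odd designed distance attains that distance for all large $m$. Many nonbinary codes attaining their designed distances were found recently in \cite{CCDL,Zheng,Xie}, under conditions on the shape of $\delta$ or on the divisors of $m$. In the other direction, the minimum distance of a primitive BCH code can exceed its Bose distance by an arbitrarily large amount \cite{ZY}.

Our first objective is to remove all restrictions on $\delta$ from the dimension results of \cite{WSD,LZ} for $\C_{(q,n,\delta,0)}$. Our second objective is to determine the minimum distance $d$ when $m$ is large. Table~\ref{tab} shows the outcome for prime $q$. For other $q$ some designed distances are settled only up to an error of $1$ or $2$; the cases left open are listed in Section~\ref{sec-end}.

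\begin{table}[h]
\caption{Minimum distances for a fixed odd prime $q$ and all large $m$. Here $\delta_i$ is the $i$-th largest odd coset leader, and $i\in\{2,3\}$.}\label{tab}
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{clll}\hline
$2n$ & designed distance & bound in \cite{WSD} & this paper\\\hline
$q^m-1$ & fixed, $q\nmid 2\delta-1$ & $d\ge\delta$ & $d=\delta$\\
$q^m-1$ & fixed, $q\mid 2\delta-1$ & $d\ge\delta+1$ & $d=\delta+1$\\
$q^m-1$ & $\delta\le q^{(m+1)/2}$ & $d\ge\delta$ & $d\le\delta+1+O(\delta\log m/m)$\\
$q^m+1$ & fixed, $q\nmid 2\delta-1$, $2\delta-1>q$ & $d\ge2\delta-1$ & $d=2\delta-1$\\
$q^m+1$ & fixed, $q\mid 2\delta-1$ & $d\ge2\delta+1$ & $d=2\delta+1$\\
$q^m+1$ & $2\delta-1<q$ & $d\ge2\delta-1$ & $d\in\{2\delta-1,2\delta\}$, periodic in $m$\\
$q^m+1$ & $2\delta-1=\delta_i$, $q^m\equiv1 \pmod 4$ & $d\ge\delta_i\sim(1-\frac2q)n$ & $d\sim(1-\frac1q)n$\\
$q^m+1$ & $2\delta-1=\delta_i$, $q^m\equiv3 \pmod 4$ & $d\ge\delta_i\sim(1-\frac2{q^2})\delta_1$ & $d=\delta_1$\\\hline
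\end{tabular}
\end{table}

Section~\ref{sec-pre} collects the tools. Sections~\ref{sec-minus} and~\ref{sec-plus} give the dimensions for the two lengths, and Section~\ref{sec-plus} also treats the minimum distance of codes with small dimensions. Section~\ref{sec-large} deals with the minimum distance of codes with large dimensions. Section~\ref{sec-end} sums up.

\section{Preliminaries}\label{sec-pre}

\subsection{Notation}
\begin{itemize}
\item $Q=q^m$, $N=2n\in\{Q-1,Q+1\}$ and $h=2\delta-1$.
\item $\Omega$ is an algebraic closure of $\gf(p)$, and $U=\langle\beta\rangle\subset\Omega$ is the group of $N$-th roots of unity.
\item $k^{\pm}(\delta)$ and $d^{\pm}(\delta)$ are the dimension and minimum distance of $\C_{(q,n,\delta,0)}$ for $N=Q\pm1$.
\item $M_j(\ba,\bx)=\sum_i a_ix_i^j$ is the $j$-th \emph{moment} of the points $x_i$ with weights $a_i$.
\item For a rational function $P(z)$ with $P(0)=1$, $S_m(P)$ is the coefficient of $z^m$ in $-zP'(z)/P(z)$. Thus $S_m(P/\widetilde P)=S_m(P)-S_m(\widetilde P)$, and for $P=1-\sum c_iz^i$ we have $S_m=mc_m+\sum_{i<m}c_iS_{m-i}$.
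\item When $N=Q+1$, a bar denotes conjugation of $\gf(Q^2)$ over $\gf(Q)$. We fix $\xi\in\gf(Q^2)\setminus\gf(Q)$ and put $\gamma(y)=(y-\xi)/(y-\bar\xi)$. This is a bijection from $\gf(Q)\cup\{\infty\}$ to $U$, with $\gamma(\infty)=1$.
\end{itemize}

\subsection{Basic facts on the codes}

The dimension of $\C_{(q,n,\delta,0)}$ is the number of odd $a$ with $0<a<N$ such that
\begin{equation}\label{eq-nonzero}
q^ia \bmod N\ \ge\ h\quad\text{for all } i\ge0 .
\end{equation}
The BCH bound \cite{KS,Pang} gives, for nonzero codes,
\begin{equation}\label{eq-bch}
d^-(\delta)\ge\delta,\qquad d^+(\delta)\ge 2\delta-1.
\end{equation}
The codes shrink as $\delta$ grows, and $\delta$ and $\delta+1$ define the same code if $q\mid h$.

Given weights $a_i\in\gf(q)$ and points $x_i=\beta^{t_i}\in U$, we call $c(X)=\sum a_iX^{t_i} \bmod (X^n+1)$ the \emph{word} of $(\ba,\bx)$. Its Hamming weight is at most the number of distinct points, and two points affect the same coordinate only if they are equal or opposite. As $c(\beta^j)=M_j(\ba,\bx)$ for odd $j$, it is a codeword if and only if $M_j(\ba,\bx)=0$ for all odd $j$ with $0<j<h$.

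\subsection{Two estimates for rational points}

\begin{lemma}\label{lem-points}
Let $V$ be an absolutely irreducible affine variety over $\gf(Q)$ of dimension $r\ge1$, and let $f$ be a polynomial over $\gf(Q)$ that does not vanish identically on $V$. If $r$, $\deg V$ and $\deg f$ are at most $\Delta$ and $Q\ge16\Delta^5$, then $V$ has a $\gf(Q)$-point at which $f\ne0$.
\end{lemma}

\begin{proof}
Cafure and Matera \cite[Theorem 7.1]{CM} proved that for $Q>2(r+1)\Delta^2$ the variety $V$ has at least $Q^r-\Delta^2Q^{r-1/2}-5\Delta^{13/3}Q^{r-1}$ rational points. This is at least $\frac7{16}Q^r$. By B\'ezout's inequality and \cite[Lemma 2.1]{CM}, at most $\Delta^2Q^{r-1}\le\frac1{16}Q^r$ of them satisfy $f=0$.
\end{proof}

\begin{lemma}\label{lem-weil}
Let $N=Q+1$ and $\lambda\in\gf(q)$, and let $f\in\gf(Q^2)[x]$ have degree $\nu$ with $p\nmid\nu$. Then $\lambda+\Tr_{Q^2/q}(f(x))\neq0$ for at least $(1-\frac1q)(N-2\nu\sqrt Q)$ elements $x\in U$.
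\end{lemma}

\begin{proof}
For $x=\gamma(y)\in U$ we have $\Tr_{Q^2/Q}(f(x))=R(y)$, where $R=f(\gamma)+\bar f(1/\gamma)\in\gf(Q)(y)$. The function $R$ has two poles $\xi,\bar\xi$, both of order $\nu$. For a rational function with pole orders $\nu_i$ prime to $p$, Weil's bound (see \cite{MM}) says that its sum under a nontrivial additive character, over the rational points of the projective line that are not poles, has modulus at most $(\sum(\nu_i+1)-2)\sqrt Q$. Here this is $2\nu\sqrt Q$. Orthogonality of the characters of $\gf(q)$ gives the claim.
\end{proof}

\subsection{A trace formula}

We count the solutions of (\ref{eq-nonzero}) as periodic points of an interval map, in the spirit of the kneading theory of Milnor and Thurston \cite{MT}.

Let $I$ be a closed real interval of length less than $1$. For $y\in I$ put $T(y)=qy-e$ if this lies in $I$ for some (necessarily unique) integer $e$, and leave $T(y)$ undefined otherwise. Say that $y$ \emph{escapes} if some iterate $T^i(y)$ is undefined. Assume that both endpoints of $I$ escape. Their orbits then form a finite set $Z$ of escaping points, and we call the components of $I\setminus Z$ \emph{cells}. Let $\mathcal V$ be the real span of the indicator functions of the cells; functions that agree outside a finite set are identified. For $u=\pm1$ and $y\in I$ put
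$$(L_uf)(y)=\sum_{e\in\mathbb Z}u^ef\Big(\frac{y+e}{q}\Big),$$
where $f$ is zero outside $I$.

\begin{lemma}\label{lem-trace}
The operator $L_u$ preserves $\mathcal V$, and $\tr L_u^m=\sum_{T^m(y)=y}u^{(Q-1)y}$. If $I=-I$ and $(\iota f)(y)=f(-y)$, then $\tr(\iota L_u^m)=\sum_{T^m(y)=-y}u^{(Q+1)y}$.
\end{lemma}

\begin{proof}
Let $J,J'$ be cells. An endpoint of $qJ-e$ that lies in $I$ belongs to $Z$, so $qJ-e$ either contains $J'$ or misses it. In the first case draw an arrow $J\to J'$ labelled $e$. Then $L_u1_J=\sum u^e1_{J'}$, summed over the arrows leaving $J$. Hence the two traces are the sums of $u^{e_1+\cdots+e_m}$ over the paths of length $m$ from a cell $J$ to $J$ and to $-J$, respectively.

Composing the maps $y\mapsto(y+e_i)/q$ backwards along such a path gives a contraction $\psi$ from $\pm\overline J$ to $\overline J$, where $\overline J$ is the closure. Exactly one $y\in\overline J$ satisfies $y=\psi(\pm y)$, and then $T^m(y)=\pm y$. This point does not escape, so its orbit avoids $Z$ and determines the path. Conversely, every solution of $T^m(y)=\pm y$ has an orbit avoiding $Z$ and so comes from a path. Finally, $Qy-T^m(y)=\sum e_iq^{m-i}\equiv\sum e_i\pmod 2$.
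\end{proof}

We recall that $\tr L^m=S_m(\det(1-zL))$ for any linear operator $L$ on a finite-dimensional space. If $v_0,\ldots,v_{r-1}$ is a basis, $v_r=\eta v_0$, and $Lv_{i-1}=w_iv_i+c_iv_0$ for $1\le i\le r$, then
\begin{equation}\label{eq-det}
\det(1-zL)=1-\sum_{i=1}^r w_1\cdots w_{i-1}c_iz^i-\eta\, w_1\cdots w_rz^r .
\end{equation}

\section{The codes with length $\frac{q^m-1}{2}$}\label{sec-minus}

In this section $N=Q-1$. In the next theorem the term $S_m(P_1)$ is essentially Berlekamp's count for primitive BCH codes \cite{Ber67}. The second term separates odd residues from even ones.

\begin{theorem}\label{thm-dimminus}
Let $2\le\delta\le n$ and write $h=\sum_{i=1}^mh_iq^{m-i}$ with $0\le h_i\le q-1$. Let $\ell\le m$ be the least positive integer with $q^\ell h \bmod N\le h$. Put $\varepsilon_i=(-1)^{h_1+\cdots+h_i}$, with $\varepsilon_0=1$, and
$$P_1=1-\sum_{i=1}^\ell(q-1-h_i)z^i-z^\ell,\qquad
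P_{-1}=1-\sum_{i=1}^\ell\frac{\varepsilon_{i-1}-\varepsilon_i}{2}z^i-\varepsilon_\ell z^\ell .$$
Then
$$k^-(\delta)=\frac{S_m(P_1)-S_m(P_{-1})}{2}.$$
\end{theorem}

\begin{proof}
Take a sufficiently small $\epsilon>0$ and put $y_i=(q^ih \bmod N)/N-q^i\epsilon$, so that $y_i=qy_{i-1}-h_i$. Let $I=[y_0,1+\epsilon]$. The map $T$ is undefined at $1+\epsilon$. The points $y_1,\ldots,y_{\ell-1}$ lie in the interior of $I$, while $\epsilon<y_\ell<y_0$. So $y_0$ escapes, and in particular $y_0,\ldots,y_{\ell-1}$ are distinct.

The indicator functions $f_i$ of $[y_i,1+\epsilon]$, $0\le i<\ell$, therefore form a basis of $\mathcal V$. Put $f_\ell=f_0$. The interval $[qy_{i-1}-e,\ q+q\epsilon-e]$ meets $I$ in the support of $f_i$ if $e=h_i$, contains $I$ if $h_i<e\le q-1$, and misses $I$ otherwise. Hence
$$L_uf_{i-1}=u^{h_i}f_i+\Big(\sum_{e=h_i+1}^{q-1}u^e\Big)f_0 .$$
For $u=-1$ the inner sum is $1$ or $0$ according as $h_i$ is odd or even. By (\ref{eq-det}), $\det(1-zL_u)=P_u$.

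The solutions of $T^m(y)=y$ are the points $a/N$, where either $a=N$, or $0<a<N$ and $a$ satisfies (\ref{eq-nonzero}). By Lemma~\ref{lem-trace}, $S_m(P_u)=\sum u^a$ over these $a$. Since $N$ is even, the formula follows.
\end{proof}

\begin{example}
Let $q=3$, $m=5$ and $\delta=25$. Then $h=49$ has digits $(0,1,2,1,1)$ and $\ell=5$. We get $P_1=1-2z-z^2-z^4-2z^5$ and $P_{-1}=1-z^2+z^4$, so $\C_{(3,121,25,0)}$ has dimension $(102-0)/2=51$.
\end{example}

\section{The codes with length $\frac{q^m+1}{2}$}\label{sec-plus}

In this section $N=Q+1$. Every $q$-cyclotomic coset modulo $N$ is closed under negation, so the code is zero when $h>n$.

Suppose that $h\le n$. Put $b_0=n-h$, and define integers $b_i$ and $e_i$ for $i\geq 1$ by
$$b_i=qb_{i-1}-e_iN,\qquad |b_i|<n .$$
This is possible because $q^ib_0\equiv n-q^ih\not\equiv n\pmod N$. Let $\ell$ be the least positive integer such that $b_\ell\ge b_0$ or $b_\ell<-b_0$. Put $\eta=1$ in the first case and $\eta=-1$ in the second. Since $b_{2m}=b_0$, we have $\ell\le2m$.

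\begin{theorem}\label{thm-dimplus}
Let $3\le h\le n$. Put $\varepsilon_i=(-1)^{e_1+\cdots+e_i}$ and
$$P_1=\frac{1-2\sum_{i=1}^\ell e_iz^i-\eta z^\ell}{1+z+\cdots+z^{\ell-1}},\qquad
P_{-1}=\frac{1-\eta\varepsilon_\ell z^\ell}{1+\varepsilon_1z+\cdots+\varepsilon_{\ell-1}z^{\ell-1}}.$$
Then
$$k^+(\delta)=\frac{S_m(P_1)-(-1)^nS_m(P_{-1})}{2}.$$
\end{theorem}

\begin{proof}
Take a sufficiently small $\epsilon>0$, and put $y_i=b_i/N+q^i\epsilon$ and $I=[-y_0,y_0]$. Then $y_i=qy_{i-1}-e_i$, the points $y_1,\ldots,y_{\ell-1}$ lie in $I$, and $y_0<\eta y_\ell<\frac12$. So both endpoints escape, and $|y_0|,\ldots,|y_{\ell-1}|$ are distinct and nonzero.

For real $y$ let $g_y$ be the function $x\mapsto\frac12\operatorname{sgn}(y-x)$ on $I$. For $Y=e+y$ with $e\in\mathbb Z$ and $|y|<\frac12$, put
$$\Psi_Y=u^eg_y+\tfrac{1+u}{2}\,e .$$
For fixed $x\in I$, the value $\Psi_Y(x)$ jumps by $u^e$ when $Y$ passes $x+e$, and does not jump when $Y$ passes a half-integer. For $y'\le y$ in $I$, the function $g_y-g_{y'}$ is the indicator of $[y',y]$. It follows that
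\begin{equation}\label{eq-psi}
L_u(g_y-g_{y'})=\Psi_{qy}-\Psi_{qy'}\qquad(y,y'\in Z).
\end{equation}

Put $f_i=g_{y_i}-g_{-y_i}$ and $o_i=g_{y_i}+g_{-y_i}$. Then $f_0,\ldots,f_{\ell-1}$ is a basis of the even functions in $\mathcal V$, and $o_1,\ldots,o_{\ell-1}$ is a basis of the odd ones. Moreover $f_0=1$, $f_\ell=\eta f_0$ and $o_0=o_\ell=0$. Applying (\ref{eq-psi}) to $f_{i-1}$ and to $o_i=(g_{y_i}-g_{y_0})+(g_{-y_i}-g_{-y_0})$ gives
$$L_uf_{i-1}=u^{e_i}f_i+(1+u)e_if_0,\qquad L_uo_i=u^{e_{i+1}}o_{i+1}-u^{e_1}o_1 .$$
By (\ref{eq-det}), the determinants of $1-zL_u$ on the even and on the odd functions are the numerator and the denominator of $P_u$. Hence $\tr(\iota L_u^m)=S_m(P_u)$.

The solutions of $T^m(y)=-y$ are the points $b/N$ with $|b|\le b_0$ such that every $q^ib$ is congruent modulo $N$ to an integer in $[-b_0,b_0]$. Equivalently, the coset of $a=n-b$ lies in $[h,N-h]$, which is condition (\ref{eq-nonzero}). Lemma~\ref{lem-trace} gives $S_m(P_u)=\sum u^{n-a}$ over these $a$, and the formula follows.
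\end{proof}

\begin{example}
Let $q=3$, $m=5$ and $\delta=19$. Then $(b_0,\ldots,b_3)=(85,11,33,99)$, $(e_1,e_2,e_3)=(1,0,0)$, $\ell=3$ and $\eta=1$. So $P_1=\frac{1-2z-z^3}{1+z+z^2}$ and $P_{-1}=\frac{1+z^3}{1-z-z^2}$, and $\C_{(3,122,19,0)}$ has dimension $(53+11)/2=32$.
\end{example}

\begin{remark}
For either length, $2\delta-1$ is a coset leader exactly when the dimension drops between $\delta$ and $\delta+1$. By bisection, $O(\log n)$ evaluations of our formulas give the Bose distance of any of the codes, and the nearest odd coset leaders on either side of any integer. Also, the computation of $S_m(P_1)$ in Theorem~\ref{thm-dimplus} does not use that $h$ is odd. Hence for odd $q$ and any $2\le h\le n$, the cyclic narrow-sense BCH code of length $q^m+1$ and designed distance $h$ has dimension $1+S_m(P_1)$.
\end{remark}

We turn to the minimum distance of the codes with small dimensions. It is shown in \cite[Section IV]{WSD} that the two largest odd coset leaders modulo $N$ are
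$$(\delta_1,\delta_2)=\begin{cases}
\big(n,\ n-1-q^{m-1}\big)&\text{if }Q\equiv1\pmod4,\\[2pt]
\Big(\frac{(q-1)n}{q+1},\ \frac{(q-1)n}{q+1}-\frac{(q-1)(q^{m-2}+1)}{q+1}\Big)&\text{if }Q\equiv3\pmod4,
\end{cases}$$
and that the coset of $\delta_1$ has size $1$ and $2$, respectively. We estimate weights by character sums over $U$, as was done for binary Zetterberg codes in \cite{LW}.

\begin{theorem}\label{thm-small}
Let $3\le h\le\delta_2$.
\begin{enumerate}
\item If $Q\equiv1\pmod4$ and $E=q-1+q(\delta_2-h)$, then
$$\Big(1-\frac1q\Big)\big(n-E\sqrt Q\big)\le d^+(\delta)\le\Big(1-\frac1q\Big)n .$$
\item If $Q\equiv3\pmod4$, $E=(q-1)^2+q^2(\delta_2-h)$ and $2(q+1)^2E\le\sqrt Q$, then
$$d^+(\delta)=\delta_1=\frac{q-1}{q+1}\,n .$$
\end{enumerate}
\end{theorem}

\begin{proof}
The codewords are the vectors $(c(\beta^i))_{i=0}^{n-1}$ with $c(x)=\sum_a\Tr_{Q^2/q}(\lambda_ax^a)$. Here $\lambda_a\in\gf(Q^2)$, and $a$ runs over any representatives of the cosets whose leaders are odd and at least $h$. These leaders are $\delta_1$ and certain numbers $\delta_2-v$ with $0\le v\le\delta_2-h$. The function $c$ is odd, so the weight is half the number of $x\in U$ with $c(x)\ne0$.

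1) We have $-q(\delta_2-v)\equiv n+(q-1+qv)\pmod N$, and $x^n=\pm1$ on $U$. So $c(x)=x^n(\lambda+\Tr_{Q^2/q}f(x))$, where $\lambda\in\gf(q)$ is arbitrary and $f$ is either zero or of degree at most $E$ and prime to $p$. Nonzero words with $f=0$ have weight $n$, and Lemma~\ref{lem-weil} gives the lower bound for the others. For the upper bound, note that the dimension exceeds $1$, so we can choose $f$ with $\Tr_{Q^2/q}f$ nonconstant on $U$. Then take $-\lambda$ to be its most frequent value.

2) Here $m$ is odd, so $N'=N/(q+1)$ is an odd integer. Let $H$ be the subgroup of $U$ of order $N'$. We have $\delta_1=\frac{q-1}2N'$ and $q^2\cdot\frac{q^{m-2}+1}{q+1}=N'+q-1$. Therefore
$$\delta_1\equiv0,\qquad -q^2(\delta_2-v)\equiv(q-1)^2+q^2v\pmod{N'} .$$
Suppose that some coefficient $\lambda_a$ not belonging to $\delta_1$ is nonzero. For each $x_0\in U$ we can then write $c(x_0y)=\lambda+\Tr_{Q^2/q}f(y)$ for $y\in H$, where $\deg f$ is at most $E$ and prime to $p$. The map $x\mapsto x^{q+1}$ from $U$ to $H$ is $(q+1)$-to-one. Applying Lemma~\ref{lem-weil} to $f(x^{q+1})$ and summing over the $q+1$ cosets of $H$, we see that the weight is at least
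$$\Big(1-\frac1q\Big)\big(n-(q+1)E\sqrt Q\big)\ge\Big(1-\frac1q\Big)\Big(n-\frac n{q+1}\Big)=\delta_1 .$$
The remaining words form the two-dimensional code with $2\delta-1=\delta_1$, whose nonzero weights are at least $\delta_1$ by (\ref{eq-bch}). It contains a nonzero word with $c(1)=0$. This word is odd and constant on the cosets of $H$, so it vanishes on the two distinct cosets $H$ and $-H$. Its weight is at most $(1-\frac2{q+1})n=\delta_1$.
\end{proof}

By \cite{WSD}, for $m\ge5$ the difference $\delta_2-\delta_3$ is $q-1$ in case 1) and $(q-1)^2$ in case 2). So the codes of dimensions $2m+1$ and $4m+1$ in \cite{WSD} have minimum distance $(1-\frac1q)n-O(q^2\sqrt n)$. For $q=3$ this is asymptotically twice the BCH bound. The codes of dimensions $2m+2$ and $4m+2$ have minimum distance exactly $\delta_1$ for all odd $m\ge15$ and $q\equiv 3\pmod 4$.

\section{Minimum distances of the codes with large dimensions}\label{sec-large}

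For both lengths we show that codewords of small weight are parametrised by an absolutely irreducible variety, and then apply Lemma~\ref{lem-points}.

\subsection{Length $\frac{q^m-1}{2}$}

Call $F\in\Omega[X]$ \emph{good} if it is even, nonconstant and separable, and $F'(x)\in\gf(q)$ for each of its roots $x$. The next lemma is the negacyclic form of the criteria in \cite{CCDL,Zheng}.

\begin{lemma}\label{lem-good}
If a good polynomial of degree $2\delta$ has all its roots in $\gf(Q)$, then $d^-(\delta)=\delta$.
\end{lemma}

\begin{proof}
Write $F=\lambda\prod_{i=1}^\delta(X^2-x_i^2)$, where the $x_i^2$ are distinct and nonzero. By Lagrange interpolation, $a_i=1/F'(x_i)$ is the unique solution of the Vandermonde system
\begin{equation}\label{eq-lag}
M_1(\ba,\bx)=M_3(\ba,\bx)=\cdots=M_{h-2}(\ba,\bx)=0,\qquad M_h(\ba,\bx)=1/(2\lambda).
\end{equation}
The word of $(\ba,\bx)$ is thus a codeword of weight $\delta$. Now use (\ref{eq-bch}).
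\end{proof}

Let $K$ be a field of characteristic $p$, and allow $\delta=1$ for the moment. An \emph{$h$-configuration} over $K$ is a pair $\ba\in\gf(p)^\delta$, $\bx\in K^\delta$ with $M_j(\ba,\bx)=0$ for all odd $j$ with $0<j<h$, and $M_h(\ba,\bx)\ne0$. Since $M_{pj}=M_j^p$, it is enough to impose the vanishing for $j$ in
$$J(h)=\{j:\ 0<j<h,\ j\text{ odd},\ p\nmid j\}.$$

In an $h$-configuration the $a_ix_i$ are nonzero and the $x_i^2$ are distinct. Otherwise we could write $M_{2i+1}=\sum_l c_lz_l^i$ with fewer than $\delta$ distinct $z_l$, and the vanishing for $0\le i\le\delta-2$ would force all $c_l=0$, hence $M_h=0$. By Vandermonde's determinant it follows that
\begin{equation}\label{eq-rank}
\text{the gradients }(ja_ix_i^{j-1})_{i}\text{ of the }M_j\text{ with $j$ odd, $0<j\le h$, $p\nmid j$, are independent.}
\end{equation}

Configurations correspond to logarithmic differential forms with a single zero that change sign under $x\mapsto-x$. Over algebraically closed fields such forms were studied in connection with the local lifting problem \cite{BW,BWZ}, and our use of clusters of points is inspired by the Hurwitz trees in \cite{BW}. What we need in addition is control of the field of constants. Call $K$ \emph{admissible} if $\gf(p)$ is algebraically closed in $K$ and $K^*=\gf(p)^*(K^*)^{p-1}$. The field $\gf(p)$ is admissible. If $K$ is admissible, so is $\bigcup_{i\geq 1}K((\tau^{1/i}))$, because its roots of unity lie in $K$ and a series with leading term $1$ is a $(p-1)$-th power.

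\begin{lemma}\label{lem-config}
For every odd $h\ge1$ with $p\nmid h$, there is an $h$-configuration over some admissible field.
\end{lemma}

\begin{proof}
We use Hensel's lemma in this form: a solution modulo $\tau$ of a polynomial system over $K[[\tau]]$ lifts to $K[[\tau]]$ if the Jacobian matrix modulo $\tau$ has independent rows at that solution.

We first describe a cluster of $r$ points, where $2\le r\le p$. For $0\le l<r$ put
$$w_l=\prod_{0\le l'<r,\ l'\ne l}(l-l')^{-1}\in\gf(p)^*.$$
Let $y_0=0$, let $\by=(y_1,\ldots,y_{r-1})$ be variables, and put $\pi_i(\by)=\sum_lw_ly_l^i$. Then $\pi_0=0$. At $\by^*=(1,\ldots,r-1)$ we have $\pi_1=\cdots=\pi_{r-2}=0$ and $\pi_{r-1}=1$, and the Jacobian $(iw_ll^{i-1})_{1\le i,l<r}$ is invertible. Introduce variables $\rho=(\rho_1,\ldots,\rho_{r-2})$, set $\rho_{r-1}=1$, and consider, for a parameter $t$, the equations
\begin{equation}\label{eq-A}
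\pi_i(\by)=t^{r-1-i}\rho_i\qquad(1\le i\le r-1).
\end{equation}
If they hold, the binomial theorem gives $\sum_lw_l(1+ty_l)^j=t^{r-1}\Phi_j$, where
$$\Phi_j=B_\rho(j)+\sum_{i\ge r}\binom ji t^{i-r+1}\pi_i(\by),\qquad B_\rho(X)=\sum_{i=1}^{r-1}\rho_i\binom Xi .$$
As $\rho$ varies, $B_\rho$ runs once through the polynomials of degree $r-1$ with leading coefficient $1/(r-1)!$ and constant term $0$. Let $\Gamma$ be a set of $r-2$ positive integers with distinct nonzero residues modulo $p$. Then $\rho\mapsto(B_\rho(j))_{j\in\Gamma}$ is an invertible affine map over $\gf(p)$. It vanishes at the point $\rho^*$ for which
\begin{equation}\label{eq-B}
B_{\rho^*}(X)=\frac{X}{(r-1)!}\prod_{j\in\Gamma}(X-j).
\end{equation}
We now argue by induction on $h$.

\noindent{\bf Case 1:} $h<p$. Then $\delta\le\frac{p-1}2$. Take $x_i=i$ and solve (\ref{eq-lag}) with $\lambda=1$ for $\ba$ over $\gf(p)$.

\noindent{\bf Case 2:} $p<h<2p$. Take $r=\delta$, $t=\tau$ and $\Gamma=J(h)$, which has $r-2$ elements with distinct nonzero residues. Consider (\ref{eq-A}) together with $\Phi_j=0$ for $j\in\Gamma$. Modulo $\tau$ this system has the solution $(\by^*,\rho^*)$, and the Jacobian there is block diagonal and invertible. So the solution lifts to $\gf(p)[[\tau]]$. By (\ref{eq-B}), $\Phi_h\equiv B_{\rho^*}(h)\not\equiv0\pmod\tau$. The points $1+ty_l$ with weights $w_l$ thus form an $h$-configuration.

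\noindent{\bf Case 3:} $h>2p$. Let $h_0=h-2p$ and let $(\ba,\bx^*)$ be an $h_0$-configuration over an admissible field $K$. Take $r=p$ and $\Gamma=\{j\in J(h):j>h_0\}$. This set represents each class modulo $p$ other than $0$ and $h_0$ exactly once. So $\mu=B_{\rho^*}(h_0)=B_{\rho^*}(h)$ lies in $\gf(p)^*$. Since $K$ is admissible, after multiplying $\ba$ by an element of $\gf(p)^*$ we may assume that
$$M_{h_0}(\ba,\bx^*)=-\mu\alpha^{p-1}\quad\text{for some }\alpha\in K^*.$$
Put $t=\alpha\tau^{h_0}$ and $s=\tau^{p-1}$. Take the $\delta-p$ points $sx_i$ with weights $a_i$, and the $p$ points $1+ty_l$ with weights $w_l$. Subject to (\ref{eq-A}), their $j$-th moment is
$$s^jM_j(\ba,\bx)+\alpha^{p-1}s^{h_0}\Phi_j .$$
It therefore vanishes for all $j\in J(h)$ if
\begin{align}
\alpha^{p-1}\Phi_j+s^{j-h_0}M_j(\ba,\bx)&=0\qquad(j\in\Gamma),\label{eq-C}\\
M_j(\ba,\bx)+\alpha^{p-1}s^{h_0-j}\Phi_j&=0\qquad(j\in J(h_0)\cup\{h_0\}).\label{eq-D}
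\end{align}
Modulo $\tau$, the point $(\by^*,\rho^*,\bx^*)$ solves (\ref{eq-A}), (\ref{eq-C}) and (\ref{eq-D}). Also modulo $\tau$, the equations (\ref{eq-A}) involve only $\by$, the equations (\ref{eq-C}) only $\rho$, and the equations (\ref{eq-D}) only $\rho$ and $\bx$. The Jacobian is thus block triangular. Its first two diagonal blocks are invertible, and the third has independent rows by (\ref{eq-rank}). So the solution lifts to $K[[\tau]]$. The $h$-th moment is then $s^{h_0}(\alpha^{p-1}\mu+O(\tau))\ne0$, and we have an $h$-configuration.

In Cases 2 and 3 the configuration lies in an admissible field by the observation preceding the lemma.
\end{proof}

\begin{lemma}\label{lem-split}
If $\delta\ge2$, $p\nmid h$ and $Q\ge16\delta^{5\delta}$, then some good polynomial of degree $2\delta$ has all its roots in $\gf(Q)$.
\end{lemma}

\begin{proof}
Let $(\ba,\bx^*)$ be an $h$-configuration over an admissible field $K$, and let $V\subset\A^\delta$ be defined over $\gf(p)$ by $M_j(\ba,\bx)=0$ for $j\in J(h)$. By (\ref{eq-rank}), $\bx^*$ is a smooth point of $V$. It therefore lies on exactly one geometric component $V_0$, and $\dim V_0=\delta-|J(h)|\ge1$.

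All geometric components are defined over $\Omega$. Since $\gf(p)$ is algebraically closed in $K$, the fields $K$ and $\Omega$ are linearly disjoint over $\gf(p)$. So the Frobenius automorphism of $\Omega$ extends to an automorphism of $K\Omega$ that fixes $K$, and hence fixes $\bx^*$. It must preserve $V_0$, so $V_0$ is defined over $\gf(p)$.

Both $\deg V_0$ and $h$ are at most $1\cdot3\cdots(2\delta-1)\le\delta^\delta$. Lemma~\ref{lem-points}, with $f=M_h$, yields an $h$-configuration $(\ba,\bx)$ over $\gf(Q)$. By the uniqueness in (\ref{eq-lag}), the polynomial $F=\prod_i(X^2-x_i^2)/(2M_h(\ba,\bx))$ satisfies $F'(\pm x_i)=\pm1/a_i$, so it is good.
\end{proof}

\begin{theorem}\label{thm-minus}
Let $\delta\ge2$ and $q^m\ge16(\delta+1)^{5(\delta+1)}$. Then
$$d^-(\delta)=\begin{cases}\delta&\text{if }p\nmid 2\delta-1\text{ or }2\delta-1<q,\\ \delta+1&\text{if }q\mid2\delta-1.\end{cases}$$
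In the remaining case, which does not occur for prime $q$, we have $d^-(\delta)\in\{\delta,\delta+1\}$, and $d^-(\delta)=\delta$ whenever $m$ is divisible by a certain integer depending only on $q$ and $\delta$.
\end{theorem}

\begin{proof}
If $p\nmid h$, use Lemmas~\ref{lem-good} and~\ref{lem-split}. If $h<q$, any even polynomial over $\gf(q)$ of degree $h+1$ with distinct roots in $\gf(q)^*$ is good. If $p\mid h$, then $p\nmid h+2$, so $d^-(\delta)\le d^-(\delta+1)=\delta+1$, with equality when $q\mid h$.

For the last assertion it suffices to exhibit one good polynomial of degree $h+1$ over $\gf(q)$ when $q\nmid h$. Write $h=h_0v$, where $h_0<q$ is a power of $p$ and $p\nmid v$. Let $F_0$ be monic and even of degree $h_0+1$, with distinct roots in $\gf(q)^*$ that include $\pm2$. Let $\phi$ be the Dickson polynomial defined by $\phi(z+z^{-1})=z^v+z^{-v}$. It is odd, and it has $v-1$ simple critical points, all with values $\pm2$. Thus $F=F_0(\phi)/\phi'$ is an even separable polynomial of degree $v(h_0+1)-(v-1)=h+1$. At a root $x$, the value $F'(x)$ is $F_0'(\phi(x))$ or half of it. So $F$ is good.
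\end{proof}

To reach large designed distances we substitute additive polynomials. This device is classical \cite{KL}, and we use it in the form of \cite[Theorem 2]{Zheng}. For binary primitive BCH codes, an asymptotic result of the kind below is due to Berlekamp \cite{Ber72}.

\begin{theorem}\label{thm-asym}
\begin{enumerate}
\item Let $\delta_0\ge2$, $p\nmid2\delta_0-1$, $i\geq 0$ and $q^m\ge\max\{16\delta_0^{5\delta_0},p^{\delta_0+i}\}$. Then $d^-(\delta_0p^i)=\delta_0p^i$.
\item Let $L\ge2$ be an integer and $R=pL+1$. If $\delta\geq 2$ and $q^m\ge\max\{16R^{5R},p^R\delta\}$, then
$$\delta\le d^-(\delta)\le\Big(1+\frac2L\Big)\delta+1 .$$
\end{enumerate}
\end{theorem}

\begin{proof}
1) Let $F$ be good, with roots that span a proper $\gf(p)$-subspace of $\gf(Q)$. Choose $c\in\gf(Q)^*$ such that $\Tr_{Q/p}(cx)=0$ for all roots $x$. Then $F_1(X)=cF((X^p-X)/c)$ is even and has all its roots in $\gf(Q)$. It is good because $F_1'(X)=-F'((X^p-X)/c)$. The dimension of the span of the roots grows by at most one. For the polynomial of degree $2\delta_0$ from Lemma~\ref{lem-split}, this dimension is at most $\delta_0$. So the step can be performed $i$ times, and Lemma~\ref{lem-good} applies.

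2) Let $i\ge0$ be least with $\delta/p^i\le pL$. Choose $\delta_0\in\{\lceil\delta/p^i\rceil,\lceil\delta/p^i\rceil+1\}$ with $p\nmid2\delta_0-1$, so that $\delta_0\le R$. If $i=0$, then $\delta_0\le\delta+1$. If $i>0$, then $p^i<\delta/L$, so $\delta_0p^i<\delta+2p^i<(1+2/L)\delta$. In both cases part 1) applies and gives $d^-(\delta)\le d^-(\delta_0p^i)=\delta_0p^i$.
\end{proof}

For fixed $q$, part 2) shows that $d^-(\delta)/\delta\to1$ whenever $\delta\to\infty$ and $\delta/n\to0$. For $\delta\le q^{(m+1)/2}$, which covers all codes of this length with large dimension in \cite{WSD}, we may take $L$ of order $m/\log m$. This gives the third line of Table~\ref{tab}.

\subsection{Length $\frac{q^m+1}{2}$}

Now $N=Q+1$, and our codewords come from the roots of
$$\sigma(z)=Az^{s+t}+Bz^t+Cz^s+D,\qquad s\text{ odd},\ t\text{ even},\ s,t>0 .$$
The even and odd parts of $\sigma$ are $\sigma_e=Bz^t+D$ and $\sigma_o=z^s(Az^t+C)$. Their Wronskian is
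\begin{equation}\label{eq-W}
W=\sigma_e\sigma_o'-\sigma_e'\sigma_o=z^{s-1}\big[s(Az^t+C)(Bz^t+D)+t(AD-BC)z^t\big].
\end{equation}
If $D\ne0$ and the $x_i$ are the roots of $\sigma$, listed with multiplicity, then
\begin{equation}\label{eq-log}
\frac{W(z)}{\sigma(z)\sigma(-z)}=\frac12\Big(\frac{\sigma'(z)}{\sigma(z)}+\frac{\sigma'(-z)}{\sigma(-z)}\Big)=-\sum_{j\ge1\text{ odd}}\Big(\sum_ix_i^{-j}\Big)z^{j-1}.
\end{equation}
By (\ref{eq-W}), $z^{h-1}$ divides $W$ if $(s,t)=(p,h-p)$ or $(s,t)=(h,2)$. In these two cases, if all $x_i$ lie in $U$, the points $x_i^{-1}$ with weights $1$ give a codeword. It remains to place the roots in $U$.

For a space $\Lambda\subset\Omega[z]$ with basis $\sigma_1,\ldots,\sigma_r$, the \emph{Galois group of $\Lambda$} is that of the generic member $\sum t_i\sigma_i$ over $\Omega(t_1,\ldots,t_r)$.

\begin{lemma}\label{lem-circle}
Let $h\ge3$. Let $\Lambda$ be spanned by polynomials over $\gf(p)$ of degree at most $h$ and be stable under $\sigma(z)\mapsto z^h\sigma(1/z)$. Suppose that its generic member is separable of degree $h$, with Galois group $\mathrm{Sym}_h$. If $Q\ge16h^{5h}$, then some nonzero member of $\Lambda$ has $h$ distinct roots in $U\setminus\{1\}$.
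\end{lemma}

\begin{proof}
Send $\sigma$ to $\tilde\sigma(y)=(y-\bar\xi)^h\sigma(\gamma(y))$. The images of $z^i$ and $z^{h-i}$ are conjugate, so the image of $\Lambda$ is defined over $\gf(Q)$. The coefficient of $y^h$ in $\tilde\sigma$ is $\sigma(1)$. Since the generic member is irreducible, this coefficient is not identically zero and $\dim\Lambda\ge2$. Hence the monic $\tilde\sigma$ of degree $h$ form an affine space $H$ over $\gf(Q)$ of positive dimension. Its generic member still has Galois group $\mathrm{Sym}_h$.

Let $V\subset\A^h$ be the preimage of $H$ under $(y_i)\mapsto\prod(y-y_i)$. This map is finite and flat, so every component of $V$ dominates $H$. The Galois group is transitive on the generic fibre, so $V$ is absolutely irreducible. It is defined by fewer than $h$ equations of degree at most $h$, so $\deg V\le h^h$. Apply Lemma~\ref{lem-points} with $f=\prod_{i<l}(y_i-y_l)$. The $\gamma(y_i)$ are the required roots.
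\end{proof}

The next space contains trinomials whose Galois groups were studied by Abhyankar \cite{Abh}. As in that work, we use multiple transitivity and Jordan's theorem.

\begin{lemma}\label{lem-gal1}
Let $h>p$ be odd with $p\nmid h$, and put $t=h-p$. Then $\Lambda_1=\langle z^h,z^t,z^p,1\rangle$ has Galois group $\mathrm{Sym}_h$.
\end{lemma}

\begin{proof}
Let $G$ be the Galois group of $\sigma=z^t(z^p+B)+Cz^p+D$ over $\Omega(B,C,D)$. Since $\sigma'=tz^{t-1}(z^p+B)$, the discriminant is a nonzero constant times $D^{t-1}(D-BC)^p$. This is not a square, so $G$ contains an odd permutation.

Consider the variety of tuples $(B,C,D,z_1,z_2,z_3)$ in which $\sigma$ is separable and the $z_i$ are distinct roots of $\sigma$. It is \'etale over $\A^3$, so its components are disjoint and three-dimensional. Each root satisfies $z^t=-(Cz^p+D)/(z^p+B)$, and a M\"obius transformation is determined by its values at the three points $z_i^p$. So the projection to $(z_1,z_2,z_3)$ is injective. The image of each component then contains a dense open subset of $\A^3$, and so there is only one component. Hence $G$ is $3$-transitive.

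The Galois group of a separable specialisation of $\sigma$ embeds in $G$ as a permutation group. We specialise over $\Omega((\tau))$.

\noindent{\bf Case 1:} $t=2$. Take $z^2(z^p+z^{p-2}+1)-\tau$. The polynomial in parentheses is separable and has nonzero roots. By Hensel's lemma the specialisation is a product of $p$ linear factors and an Eisenstein quadratic. So $G$ contains a transposition, and $G=\mathrm{Sym}_h$.

\noindent{\bf Case 2:} $t\ge4$. Take $(z^p-1)(z^t+1)+\tau$, which is separable by the discriminant formula. It is a product of $t$ linear factors and a factor of degree $p$ that is Eisenstein in $z-1$. So $G$ contains a $p$-cycle. By Jordan's theorem \cite[Theorem 13.9]{Wie}, a primitive group of degree $h$ that contains a cycle of prime length at most $h-3$ contains the alternating group. Hence $G=\mathrm{Sym}_h$.
\end{proof}

\begin{lemma}\label{lem-gal2}
Let $h$ be odd with $3\le h<p$. Let $\Lambda_2$ consist of the quotients $\sigma/(z-1)^2$, where $\sigma=Az^{h+2}+Bz^2+Cz^h+D$ and $\sigma(1)=\sigma'(1)=0$. Then $\Lambda_2$ has Galois group $\mathrm{Sym}_h$.
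\end{lemma}

\begin{proof}
These $\sigma$ form a two-dimensional space with basis $\sigma_1=2z^h-hz^2+h-2$ and $\sigma_2=(z^h-1)(z^2-1)$. We have $\sigma_1(-1)=-4$, and $\sigma_1(z)=h(1-z^2)$ if $z^h=1$. So $\phi=\sigma_1/\sigma_2$ has degree $h$ and $h$ simple poles. The group $G$ in question is the monodromy group of $\phi$. It is transitive, and its order is prime to $p$. The fibres of $\phi$ are obtained from the zero divisors of the nonzero $\sigma$, viewed as forms of degree $h+2$, by removing the point $1$ twice.

If $AD=BC$, then $\sigma$ is a product $(c_1z^h+c_2)(c_3z^2+c_4)$. Both factors must vanish at $1$, so $\sigma$ is proportional to $\sigma_2$ and the fibre is unramified.

Let $AD\ne BC$. By (\ref{eq-W}), $W=z^{h-1}w(z^2)$, where
$$w(y)=h(Ay+C)(By+D)+2(AD-BC)y .$$
If $w=0$, then either $A=D=0$ and $p\mid h-2$, which is impossible, or $B=C=0$. So $w\ne0$ except possibly for the single fibre given by $z^{h+2}-1$. Suppose that $w\neq0$.

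The polynomials $\sigma_e$ and $\sigma_o$ have no common nonzero root, so distinct nonzero roots of $\sigma$ have distinct squares. Since $W=\sigma_e\sigma'-\sigma_e'\sigma$, a root $z\ne0$ of $\sigma$ of multiplicity $\mu_z$ gives a root $z^2$ of $w$ of multiplicity at least $\mu_z-1$. The same holds at $0$ and $\infty$, if $w$ is viewed as a form of degree $2$. Indeed, if $D=0$ then $\mu_0=2$ and $w(0)=0$, and if $A=0$ then $\mu_\infty=2$ and $\deg w\le1$. Thus $\sum(\mu_z-1)\le2$ over the zeros of $\sigma$. Removing the point $1$ twice lowers this sum by at least one. So the fibre is unramified or has just one double point.

Hence, outside one point of the target line, every inertia group is trivial or generated by a transposition. These inertia groups generate $G$, because the affine line has no nontrivial connected \'etale Galois cover of degree prime to $p$. A transitive group generated by transpositions is symmetric.
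\end{proof}

\begin{theorem}\label{thm-plus}
Let $\delta\ge2$, $h=2\delta-1$ and $q^m\ge16(h+2)^{5(h+2)}$.
\begin{enumerate}
\item If $h>p$ and $p\nmid h$, then $d^+(\delta)=2\delta-1$.
\item If $p\mid h$, then $2\delta-1\le d^+(\delta)\le2\delta+1$, and $d^+(\delta)=2\delta+1$ when $q\mid h$.
\item If $h<p$, then $d^+(\delta)\in\{2\delta-1,2\delta\}$. There is an integer $m_1=m_1(q,\delta)$ such that the value depends only on $m \bmod m_1$ and equals $2\delta$ when $m_1\mid m$.
\end{enumerate}
\end{theorem}

\begin{proof}
Both $\Lambda_1$ and $\Lambda_2$ are defined over $\gf(p)$ and stable under $\sigma(z)\mapsto z^h\sigma(1/z)$.

1) By Lemmas~\ref{lem-circle} and~\ref{lem-gal1}, some nonzero $\sigma\in\Lambda_1$ has $h$ distinct roots $x_i\in U$. By (\ref{eq-W}) and (\ref{eq-log}), the points $x_i^{-1}$ with weights $1$ give a codeword of weight at most $h$. It is nonzero, since an odd number of points cannot be split into opposite pairs. Now use (\ref{eq-bch}).

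2) Part 1) required only $Q\ge16h^{5h}$, so it applies to $\delta+1$. Thus $d^+(\delta)\le d^+(\delta+1)=h+2$, with equality when $q\mid h$.

3) By Lemmas~\ref{lem-circle} and~\ref{lem-gal2}, some $\sigma$ with $(s,t)=(h,2)$ has a double root at $1$ and $h$ simple roots in $U\setminus\{1\}$. This gives a codeword of weight at most $h+1$. Its constant coefficient is $1$ or $2$ according as $-1$ is a root or not, so it is nonzero. Hence $h\le d^+(\delta)\le h+1$.

Let $\mathcal S$ be the set of pairs $\ba\in(\gf(q)^*)^h$, $\bx\in(\Omega^*)^h$ such that $x_1=1$, the $x_i^2$ are distinct, and $M_j(\ba,\bx)=0$ for all odd $j$ with $|j|<h$. The Jacobian $(ja_ix_i^{j-1})$ of these $h-1$ equations with respect to $x_2,\ldots,x_h$ is invertible by Vandermonde's determinant. So $\mathcal S$ is finite, and all coordinates of its members lie in some field $\gf(q^{m_1})$.

For points in $U$ we have $M_{-j}=M_j^Q$, and any nonzero codeword can be shifted so that $1$ is one of its points. Thus $d^+(\delta)=h$ if and only if some member of $\mathcal S$ satisfies $x_i^{q^m}=x_i^{-1}$ for all $i$. This condition depends only on $m \bmod m_1$. If $m_1\mid m$, it would force $x_i^2=1$ for all $i$, which is excluded.
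\end{proof}

\begin{example}
Let $q=3$ and fix any $\delta\ge2$. By Theorems~\ref{thm-minus} and~\ref{thm-plus}, for all large $m$ the pair $(d^-(\delta),d^+(\delta))$ equals $(\delta+1,2\delta+1)$ if $\delta\equiv2\pmod3$, and $(\delta,2\delta-1)$ otherwise.
\end{example}

\section{Summary and open cases}\label{sec-end}

We have proved the following about the codes $\C_{(q,n,\delta,0)}$ with $n=\frac{q^m\pm1}{2}$.
\begin{itemize}
\item Their dimensions are given by explicit formulas for all odd $q$, all $m\geq 2$ and all $\delta$ (Theorems~\ref{thm-dimminus} and~\ref{thm-dimplus}).
\item For prime $q$, fixed $\delta$ and all large $m$, the lower bounds of \cite{WSD} are the true minimum distances, except for length $\frac{q^m+1}2$ with $2\delta-1<q$. There the distance exceeds the bound by at most one, and does exceed it for infinitely many $m$ (Theorems~\ref{thm-minus} and~\ref{thm-plus}).
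\item For length $\frac{q^m-1}{2}$ and fixed $q$, the BCH bound is asymptotically exact when $\delta\to\infty$ and $\delta=o(n)$ (Theorem~\ref{thm-asym}).
\item For length $\frac{q^m+1}{2}$ and $2\delta-1$ at or slightly below $\delta_2$, the minimum distance for large $m$ is $\frac{q-1}{q+1}n$ or is asymptotic to $\frac{q-1}{q}n$, according to $q^m \bmod 4$ (Theorem~\ref{thm-small}).
\end{itemize}

The minimum distance problem is not completely solved. When $q$ is not prime, $p\mid2\delta-1$ and $q\nmid2\delta-1$, our results leave two possible values for length $\frac{q^m-1}2$ (if $2\delta-1>q$) and three for length $\frac{q^m+1}2$. Attaining the BCH bound in this case requires coefficients outside $\gf(p)$, which Lemmas~\ref{lem-config} and~\ref{lem-gal1} do not provide. We have not described the residue classes in Theorem~\ref{thm-plus}(3) explicitly, and our thresholds for $q^m$ are probably far from optimal. Nor have we determined the minimum distances of the codes of length $\frac{q^m-1}2$ given by the second and third largest odd coset leaders.

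\end{document}
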